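\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\DEZ}{DEZ}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\maf}{maf}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cy}{cy}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cy}{Cy}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\example}{\medskip\noindent\emph{Example.}\quad}

\title{Shuffles of cycles: a transformation preserving the descent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
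\maketitle

\begin{abstract}
Two permutations can be shuffled as words or as sets of cycles. For every pair of
permutations we construct a bijection between the two kinds of shuffles. It preserves
the descent set, once an explicit correction is made to adjacent cycles having the same
pattern. The correction can be omitted if and only if the two permutations have no
cycle pattern in common. In that case the bijection gives a direct proof of an
equidistribution theorem of Adin, Elizalde, Gessel and Roichman, and it extends to words
with repeated letters. For a derangement and an identity it is the first transformation
of Foata and Han.
\end{abstract}

\section{Introduction}

The transformation $\Phi$ of Foata and Han \cite{FoHa08} turns the shuffles of a
derangement with a string of zeros into permutations whose fixed points stand for the
zeros, and it keeps the descent set. We construct such a transformation with the
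derangement and the fixed points replaced by two \emph{arbitrary} permutations. It is
defined on interleavings and then carried over to the symmetric group.

Write $[n]:=\{1,\dots,n\}$. For a word $w=x_1\cdots x_n$ let
$\DES w:=\{k:x_k>x_{k+1}\}$, and let $\des w$ and $\maj w$ be the cardinality and the sum
of that set. Fix $\alpha\in\Sym_p$ and $\beta\in\Sym_q$, and put $n:=p+q$. An
\emph{interleaving} is a shuffle of two words $a_1\cdots a_p$ and $b_1\cdots b_q$ in
distinct symbols, called \emph{items}. The subscripts will often be dropped. Let $\I$ be
the set of interleavings, and put
\[
T_0:=b_1\cdots b_q\,a_1\cdots a_p,\qquad T_1:=a_1\cdots a_p\,b_1\cdots b_q .
\]
Let $\pi$ act on the items by $\pi a_i:=a_{\alpha(i)}$ and $\pi b_j:=b_{\beta(j)}$. For
$S,T\in\I$ form the word $\langle S,T\rangle$ by replacing each item $e$ of $S$ by the
position of $\pi e$ in $T$. Define
\begin{equation}
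\sh S:=\langle S,T_0\rangle,\qquad \cy S:=\langle S,S\rangle .
\end{equation}
Thus $\sh S$ is an ordinary shuffle of the word $\alpha$, with its letters increased by
$q$, and the word $\beta$. The permutation $\cy S$ acts as $\alpha$ on the positions of the
$a$'s and as $\beta$ on the positions of the $b$'s. The sets of all $\sh S$ and of all
$\cy S$ are denoted by $\Sh(\alpha,\beta)$ and $\Cy(\alpha,\beta)$.

The \emph{pattern} of a cycle of length $k$ is the cyclic permutation of $[k]$ obtained by
renumbering its elements in increasing order. Suppose that a cycle $C$ of $\alpha$ and a
cycle $D$ of $\beta$ have the same pattern, and let $i_1<\dots<i_k$ and $j_1<\dots<j_k$ be
their elements. Say that the pair $(C,D)$ is

\smallskip
\emph{tight} in $S$, if $a_{i_r}$ and $b_{j_r}$ are adjacent in $S$ for every $r$;

\emph{marked} in $S$, if it is tight and $a_{i_1}$ precedes $b_{j_1}$.

\smallskip\noindent
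An item has at most one successor and one predecessor, so a cycle belongs to at most one
marked pair. Let $S^\bullet$ be derived from $S$ by exchanging $a_{i_1}$ and $b_{j_1}$ for
each marked pair, and define
\begin{equation}
\cy^\bullet S:=\langle S,S^\bullet\rangle .
\end{equation}
In other words, each marked pair gives two cycles of $\cy S$, and their least elements
are exchanged as letters of the word $\cy S$. If $\alpha$ and $\beta$ have no cycle pattern
in common, then $\cy^\bullet=\cy$.

\example Let $\alpha=\beta=21$ and $S=a_1b_1a_2b_2$. Then $\sh S=4231$ and $\cy S=3412$. The
only pair of cycles is marked, so $S^\bullet=b_1a_1a_2b_2$ and $\cy^\bullet S=3421$.

\begin{theorem}\label{main}
For all permutations $\alpha$ and $\beta$, the map $\Phi$ of Section~3 is a bijection of
$\I$ onto itself, and
\begin{equation}\label{eq:main}
\DES\sh L=\DES\cy^\bullet\Phi(L)\qquad(L\in\I).
\end{equation}
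Its inverse is the map $\Psi$ of Section~2, which performs at most $pq$ exchanges of
adjacent items.
\end{theorem}

\begin{theorem}\label{sharp}
{\rm(a)} If $\alpha$ and $\beta$ have no cycle pattern in common, then
$\sh L\mapsto\cy\Phi(L)$ is a bijection of $\Sh(\alpha,\beta)$ onto $\Cy(\alpha,\beta)$ that
preserves the descent set.

{\rm(b)} If they have a pattern in common, then none of $\DES$, $\des$, $\maj$ has the same
distribution on the two families $(\sh S)_{S\in\I}$ and $(\cy S)_{S\in\I}$.

{\rm(c)} In all cases $\Psi$ induces an injection of $\Cy(\alpha,\beta)$ into
$\Sh(\alpha,\beta)$ that preserves the descent set.
\end{theorem}

The definitions of $\sh$ and $\cy$ still make sense when $\alpha:[p]\to[p]$ and
$\beta:[q]\to[q]$ are arbitrary maps, that is, words with possible repetitions. The cycles
of a map are those formed by its periodic points.

\begin{theorem}\label{words}
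Let $\alpha$ and $\beta$ be maps with no cycle pattern in common. Then the map $\Phi$ of
Section~6 is a bijection of $\I$ onto itself, and $\DES\sh L=\DES\cy\Phi(L)$ for every $L$.
\end{theorem}

Fig.~1 shows one pair of permutations without a common pattern and one pair with a
common pattern.

\begin{center}\small
\begin{tabular}[b]{|c|c|c|}\hline
$\DES$&$\sh L$&$\cy\Phi(L)$\\\hline
2&25134&35124\\
1,2&52134&54123\\
1,3&21534&21534\\
1,3&52314&41523\\
1,4&52341&31254\\
2,3&25314&45213\\
2,4&25341&45132\\
1,2,3&53214&53214\\
1,2,4&53241&54231\\
1,3,4&53421&51432\\\hline
\multicolumn{3}{c}{$\alpha=312,\ \beta=21$}
\end{tabular}\qquad
\begin{tabular}[b]{|c|c|c|c|c|}\hline
$\DES$&$L$&$\sh L$&$\Phi(L)$&$\cy^\bullet\Phi(L)$\\\hline
2&$baba$&2413&$baba$&3412\\
1,2&$abba$&4213&$abba$&4312\\
1,3&$bbaa$&2143&$bbaa$&2143\\
1,3&$abab$&4231&$aabb$&2143\\
2,3&$baab$&2431&$abab$&3421\\
1,2,3&$aabb$&4321&$baab$&4321\\\hline
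\multicolumn{5}{c}{$\alpha=\beta=21$}
\end{tabular}

\medskip Fig.~1
\end{center}

We pass to the symmetric group. Let $\cP$ be any set of patterns. For $\sigma\in\Sym_n$ let
$\In\sigma$ be the permutation formed by the cycles whose pattern is in $\cP$, and
$\Out\sigma$ the one formed by the other cycles, each renumbered in increasing order. Taking
$\alpha=\Out\sigma$ and $\beta=\In\sigma$, we have $\sigma=\cy S$ for a unique $S$. Let $X$ be
the set of positions of the $b$'s in $S$, and define
\begin{gather*}
\Phi_\cP(\sigma):=\cy\Phi(S),\qquad \DEZ_\cP\sigma:=\DES\sh S,\\
\maf_\cP\sigma:=\sum_{k\in X}k-\sum_{k=1}^{\#X}k+\maj\alpha+\maj\beta .
\end{gather*}

\begin{theorem}\label{sym}
For every $\cP$ the map $\Phi_\cP$ is a bijection of $\Sym_n$ onto itself, and
\begin{equation}\label{eq:sym}
(\In,\Out,\DEZ_\cP)\,\sigma=(\In,\Out,\DES)\,\Phi_\cP(\sigma).
\end{equation}
When $\cP$ consists of the pattern of length $1$ alone, $\Phi_\cP$ is the transformation
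$\Phi$ of \cite{FoHa08}.
\end{theorem}

Garsia and Gessel \cite[Theorem 3.1]{GaGe79} proved that
$\sum_Sx^{\maj\sh S}=x^{\maj\alpha+\maj\beta}\genfrac[]{0pt}{}{n}{p}_x$. This says that
$\maj\sh S$ and $\maf_\cP\cy S$ are equidistributed, and Novick \cite{No10} gave a bijection
for it. Applying $\Phi_\cP^{-1}$ and then that bijection, we extend the second half of
\cite[Theorem 1.4]{FoHa08} as well.

\begin{corollary}\label{cor}
For every $\cP$ there is an explicit bijection of $\Sym_n$ onto itself that carries
$(\In,\Out,\maj)$ to $(\In,\Out,\maf_\cP)$.
\end{corollary}

The closest earlier work is that of Adin, Elizalde, Gessel and Roichman \cite{AEGR26}, who
call $\Cy(\alpha,\beta)$ a \emph{shuffle-by-cycle}. They prove that $\DES$ is equidistributed on
$\Sh(\alpha,\beta)$ and $\Cy(\alpha,\beta)$ when there is no common pattern. The
equidistributions contained in Theorem~\ref{sharp}(a), Theorem~\ref{sym} and
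Corollary~\ref{cor} therefore follow from their work. Their proof rests on the
Gessel--Reutenauer bijection \cite{GeRe93}. For each set $J$ it yields a bijection between
the elements whose descent set is \emph{contained} in $J$. That bijection depends on $J$ and
may change the descent set: in an example of \cite[\S2.2]{AEGR26}, $\{2,3,6\}$ becomes
$\{3,6\}$. The exact descent set is then reached by inclusion--exclusion. They also note
that their theorem fails for common patterns, and they treat repeated patterns by means of
plethysm. What is added here is one direct bijection that preserves the descent set itself,
together with its extensions to all pairs of permutations and to words.

For fixed points, direct bijections are due to Wachs \cite{Wa89} and to Foata and Han, and
the latter was extended to wreath products in \cite{FaZe08}. Elizalde \cite{El11} preserves
descents by successive conjugations in a different problem. Our elementary move, which
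exchanges two consecutive values unless they are adjacent, is the one used by Baker-Jarvis
and Sagan \cite[\S3]{BaSa20} to compare two sets of ordinary shuffles. We express it by the
toggles of Cameron and Fon-Der-Flaass \cite{CaFo95}. The difficulty in our setting is that
the sequence of moves depends on the interleaving being moved, so that the resulting map
is not obviously injective.

Section~2 constructs $\Psi$ and proves formula \eqref{eq:coord}, on which the rest depends.
Section~3 describes $\Phi$, and Section~4 verifies that it inverts $\Psi$. Section~5 proves
Theorem~\ref{sharp}, treats two equal cycles, and states a question that we leave open.
Theorems \ref{words} and \ref{sym} are proved in Section~6.

\section{The bijection $\Psi$}

A \emph{cell} is a pair $c=(i,j)\in[p]\times[q]$. Its row is $i$, its column is $j$, and its
items are $a_i$ and $b_j$. Put $\pi c:=(\alpha(i),\beta(j))$. For $S\in\I$ let $S(c):=1$ if
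$a_i$ precedes $b_j$ in $S$, and $S(c):=0$ otherwise. Order the cells by
\[
(i,j)\le(i',j')\iff i\ge i'\ \text{ and }\ j\le j'.
\]
The interleavings are then the order-preserving functions from the cells to $\{0,1\}$, and
$T_0$, $T_1$ are the two constant functions. Moreover, $c\le d$ if and only if $U(c)\le U(d)$
for all $U\in\I$. If the items of $c$ occupy positions $k$ and $k+1$ in $S$, then
\begin{equation}\label{eq:desc}
k\in\DES\langle S,T\rangle\iff S(c)\ne T(\pi c).
\end{equation}

Call $c$ a \emph{corner} of $S$ if its items are adjacent in $S$. Equivalently, $S$ remains
order-preserving when its value at $c$ is changed. The \emph{toggle} $t_c$ is the involution
of $\I$ that exchanges the items of $c$ when $c$ is a corner, and does nothing otherwise.
Being a corner depends only on the values at the \emph{neighbours} $(i\pm1,j)$, $(i,j\pm1)$
of $c$. Hence $t_c$ and $t_d$ commute unless $c$ and $d$ are neighbours.

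Given $T\in\I$, list the cells at which $T=1$ as $c_1,\dots,c_r$, in such a way that a larger
cell always comes before a smaller one. Define a bijection of $\I$ onto itself by
\begin{equation}
B_T:=t_{\pi^{-1}c_r}\cdots t_{\pi^{-1}c_2}\,t_{\pi^{-1}c_1}.
\end{equation}
Any two such lists are connected by exchanges of consecutive incomparable cells.
Incomparable cells differ in both row and column, and so do their images under $\pi^{-1}$.
The corresponding toggles commute, so $B_T$ does not depend on the list.

For $L\in\I$ put
\[
L^*:=B_{T_1}L,\qquad K=K(L):=\{c:L(c)\ne L^*(c)\}.
\]
Let $\chi_K$ be the indicator function of $K$. All congruences below are modulo $2$.

\begin{lemma}\label{basic}
Let $L,T\in\I$.

{\rm(a)} If $c$ is a corner of $T$, then $B_{t_cT}=t_{\pi^{-1}c}\,B_T$.

{\rm(b)} We have $\DES\langle B_TL,T\rangle=\DES\sh L$.

{\rm(c)} For every cell $c$ we have
\begin{equation}\label{eq:coord}
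(B_TL)(c)\equiv L(c)+\chi_K(c)\,T(\pi c).
\end{equation}
\end{lemma}

\begin{proof}
(a) If $T(c)=0$, append $c$ to a list for $T$. If $T(c)=1$, exchange the roles of $T$ and
$t_cT$.

(b) This is clear for $T=T_0$. By (a) it suffices to show that $\langle S,T\rangle$ and
$\langle t_dS,t_cT\rangle$ have the same descent set whenever $c=\pi d$ is a corner of $T$. In
$\langle S,T\rangle$ the items of $d$ carry two consecutive integers, and replacing $T$ by
$t_cT$ exchanges those two letters. If $d$ is not a corner of $S$, the letters are not
adjacent, so no descent changes. If $d$ is a corner of $S$, then $t_d$ exchanges them back,
and the two words are equal.

(c) The only toggle that can alter the value at $c$ is $t_c$. If $T(\pi c)=0$, it does not
occur in $B_T$, so $(B_TL)(c)=L(c)$. If $T(\pi c)=1$, a list for $T$ extends to a list for
$T_1$ by cells different from $\pi c$, so $(B_TL)(c)=L^*(c)$.
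\end{proof}

We now define
\begin{equation}
\Psi(S):=B_{S^\bullet}^{-1}(S).
\end{equation}
Lemma~\ref{basic}(b), with $T=S^\bullet$ and $L=\Psi(S)$, gives
\begin{equation}\label{eq:psi}
\DES\sh\Psi(S)=\DES\cy^\bullet S .
\end{equation}

\example Let $\alpha=312$, $\beta=21$ and $S=S^\bullet=aabab$. A list for $S$ is $(1,2)$, $(2,2)$,
$(3,2)$, $(1,1)$, $(2,1)$. Hence $\Psi$ applies the toggles at $(3,2)$, $(2,2)$, $(1,1)$, $(3,1)$,
$(2,1)$, in that order. Only the first and the last have any effect:
\[
aabab\longmapsto aabba\longmapsto ababa=\Psi(S).
\]
Both $\cy S=41523$ and $\sh\Psi(S)=52314$ have descent set $\{1,3\}$.

\section{The bijection $\Phi$}

Let $(C,D)$ be a pair of cycles with the same pattern, as in the Introduction. The set of
cells $\{(i_1,j_1),\dots,(i_k,j_k)\}$ is called a \emph{matching}, and $(i_1,j_1)$ is its
\emph{head}. A matching is tight or marked when its pair of cycles is. By an \emph{orbit} we
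mean an orbit of $\pi$ on the cells.

\begin{lemma}\label{anti}
The matchings are the orbits that contain no two comparable cells.
\end{lemma}

\begin{proof}
An orbit projects onto a cycle $C$ of $\alpha$ and a cycle $D$ of $\beta$. It has no two
comparable cells if and only if it is the graph of the increasing bijection of $C$ onto $D$.
Such a graph is stable under $\pi$ if and only if $C$ and $D$ have the same pattern, and it
is then a single orbit.
\end{proof}

Let $L\in\I$, and compute $L^*$ and $K$. We build a function $T$ from the cells to $\{0,1\}$,
one orbit $O$ at a time. First $T$ is given a value at one cell of $O$, the \emph{anchor}.
There are three cases.

\smallskip
(1) $O\not\subset K$. Take any $x\in O\setminus K$ as the anchor, and put $T(x):=L(x)$.

(2) $O\subset K$, and $O$ is not a matching. Choose two cells $x<y$ in $O$, take $x$ as the
anchor, and put $T(x):=0$.

(3) $O\subset K$, and $O$ is a matching. Take its head $z$ as the anchor, and put $T(z):=0$.

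\smallskip\noindent
Going backwards round $O$ from the anchor, determine the remaining values by
\begin{equation}\label{eq:rec}
T(c)\equiv L(c)+\chi_K(c)\,T(\pi c)\qquad(c\text{ not an anchor}).
\end{equation}
Finally, define the function $\Phi(L)$, with values in $\{0,1\}$, by
\begin{equation}\label{eq:phi}
\Phi(L)(c)\equiv L(c)+\chi_K(c)\,T(\pi c)\qquad(\text{all }c).
\end{equation}
Section~4 shows that $\Phi(L)$ is an interleaving and does not depend on the choices made.

\example Let $\alpha=312$, $\beta=21$ and $L=ababa$. Then $L^*=aabab$ and $K=\{(2,1),(3,2)\}$.
There is one orbit, and case (1) applies. Outside $K$ we have $T=L$. Then \eqref{eq:rec}
gives $T(2,1)=T(1,2)=1$ and $T(3,2)=T(2,1)=1$. Hence $\Phi(L)=aabab$.

Now let $\alpha=\beta=21$ and $L=baab$. Then $L^*=abba$, and $K$ is the matching
$\{(1,1),(2,2)\}$. Case (3) gives $T(1,1)=0$, and then $T(2,2)=1$. Hence $T=baab$ and
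$\Phi(L)=abab$.

\section{Verification of $\Phi(\Psi(S))=S$}

Fix $S\in\I$, and put $L:=\Psi(S)$, $K:=K(L)$ and $T:=S^\bullet$. We show that this $T$ is the
function built from $L$ in Section~3, whatever choices are made there. The word ``marked''
refers to $S$. The functions $S$ and $T$ agree except at the heads of the marked matchings,
where $S=1$ and $T=0$. As $S=B_TL$, formula \eqref{eq:coord} reads
\begin{equation}\label{eq:S}
S(c)\equiv L(c)+\chi_K(c)\,T(\pi c).
\end{equation}

\begin{lemma}\label{marked}
A matching $M$ is marked if and only if $M\subset K$ and $\sum_{c\in M}L(c)$ is odd.
\end{lemma}

\begin{proof}
Let $M$ be marked. Distinct marked matchings have no item in common, so the cells of $M$
are corners of both $S$ and $T$. For $c\in M$, Lemma~\ref{basic}(a) gives
$B_{t_{\pi c}T}L=t_cS$. This differs from $S=B_TL$ at $c$, so $c\in K$ by \eqref{eq:coord}.

For any matching $M\subset K$, summing \eqref{eq:S} over $M$ gives
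$\sum_ML\equiv\sum_M(S-T)$. The last sum is $1$ if $M$ is marked and $0$ if it is not.
\end{proof}

Thus the head of a marked matching is an anchor of case (3). At every other cell
$S(c)=T(c)$, so \eqref{eq:S} shows that $T$ satisfies \eqref{eq:rec} and has the prescribed
value at the anchors of case (1). It remains to check the anchors of cases (2) and (3).

\begin{lemma}\label{order}
Let $x<y$ be two cells of $K$. Then $L(x)=L(y)$. If this value is $0$, then $\pi x<\pi y$; if
it is $1$, then $\pi x>\pi y$.
\end{lemma}

\begin{proof}
Since $L$ and $L^*$ preserve the order, $L(x)\le L(y)$ and $1-L(x)\le1-L(y)$. So $L(x)=L(y)$.
For every $U\in\I$ we have $(B_UL)(x)\le(B_UL)(y)$. By \eqref{eq:coord} this means
$U(\pi x)\le U(\pi y)$ if $L(x)=0$, and $U(\pi x)\ge U(\pi y)$ if $L(x)=1$.
\end{proof}

Say that $c$ \emph{blocks} $d$ in an interleaving $V$ if
\[
c<d\ \text{ and }\ V(c)=V(d)=1,\qquad\text{or}\qquad c>d\ \text{ and }\ V(c)=V(d)=0 .
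\]
Blocking is a strict partial order, and we use two further facts about it.

First, $c$ blocks $d$ in $V$ if and only if $c\ne d$ and every interleaving that differs from
$V$ at $d$ also differs from $V$ at $c$. The direct implication is clear. For the converse,
when $V(d)=1$, test with $T_0$ and with the function vanishing exactly on the cells $\le d$.
The case $V(d)=0$ is symmetric.

Second, a cell $d$ that is not a corner of $V$ is blocked by a cell in its own row or
column. Indeed, some item lies between the two items of $d$, and it forms such a cell with
one of them.

\begin{lemma}\label{block}
If $d\in K$ and $c$ blocks $d$ in $S$, then $c\in K$ and $\pi c$ blocks $\pi d$ in $T$.
\end{lemma}

\begin{proof}
Let $U$ be any interleaving that differs from $T$ at $\pi d$; one of $T_0$, $T_1$ does. By
\eqref{eq:coord}, $B_UL$ differs from $S=B_TL$ at $d$, and hence at $c$. By \eqref{eq:coord}
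again, $c\in K$ and $U$ differs from $T$ at $\pi c$. Since $\pi c\ne\pi d$, the lemma follows.
\end{proof}

\begin{lemma}\label{case2}
If an orbit $O\subset K$ contains two cells $x<y$, then $T(x)=0$ and $T(y)=1$.
\end{lemma}

\begin{proof}
The orbit is not a matching, so $S=T$ on $O$. If $S(x)=S(y)$, then one of the two cells
blocks the other, say $c$ blocks $\pi^rc$. Repeated use of Lemma~\ref{block} shows that
$\pi^sc$ blocks $\pi^{s+r}c$ for all $s\ge0$. By transitivity $c$ blocks itself, which is
impossible. So $T(x)\ne T(y)$, and $T$ preserves the order.
\end{proof}

\begin{lemma}\label{case3}
If $z$ is the head of a matching $M\subset K$, then $T(z)=0$.
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample with $z$ minimal. As $T(z)=1$, the matching $M$ is
not marked. As $S(z)=1$, it is therefore not tight. So some $d\in M$ is blocked in $S$ by a
cell $c$ in the same row or column. Let $O$ be the orbit of $c$.

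\emph{The orbit $O$ is not a marked matching.} Otherwise Lemma~\ref{marked} gives $O\subset K$
and $\sum_OL$ odd. Apply Lemma~\ref{order} to the comparable cells $\pi^sc$ and $\pi^sd$, for
$s=0,\dots,r-1$, where $r:=\#O$. The inequality between them is reversed an odd number of
times, and $\pi^rc=c$. Hence $c$ lies strictly between $d$ and $\pi^rd$. Both these cells are
in $M$, contrary to Lemma~\ref{anti}.

Consequently $S=T$ on $O\cup M$. Repeated use of Lemma~\ref{block} now shows that $O\subset K$
and that $\pi^sc$ blocks $\pi^sd$ for all $s\ge0$. In particular, every cell of $O$ blocks a
cell of $M$.

\emph{The orbit $O$ is a matching.} Otherwise it contains cells $x<y$, and Lemma~\ref{case2}
gives $T(x)=0$ and $T(y)=1$. Let $x',y'\in M$ be blocked by $x$ and $y$ respectively. Then
$x'<x<y<y'$, again contrary to Lemma~\ref{anti}.

Choose $s$ with $\pi^sd=z$, and put $z':=\pi^sc$. Since $z'$ blocks $z$ and $T(z)=1$, we have
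$z'<z$ and $T(z')=1$. Moreover, $z'$ is in the row or the column of $z$, and the index of that
row or column is the least element of its cycle. So $z'$ is the head of the matching
$O\subset K$. This contradicts the minimality of $z$.
\end{proof}

Lemmas \ref{case2} and \ref{case3} give the prescribed values at the remaining anchors.
Hence $S^\bullet$ is the function built from $L=\Psi(S)$ in Section~3. Comparing
\eqref{eq:phi} with \eqref{eq:S}, we get $\Phi(\Psi(S))=S$.

So $\Psi$ is injective, and therefore bijective, since $\I$ is finite. Every $L$ is thus of
the form $\Psi(S)$, which shows that $\Phi$ is well defined and equal to $\Psi^{-1}$. Identity
\eqref{eq:psi} becomes \eqref{eq:main}, and Theorem~\ref{main} is proved.

\section{Common patterns}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Here $\cy^\bullet=\cy$. The map $\sh$ is injective. So is $\cy$, because the positions of
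the $a$'s in $S$ form the cycles of $\cy S$ whose pattern occurs in $\alpha$. Now apply
Theorem~\ref{main}.

(b) Let $\mathcal M$ be the set of interleavings that have a marked matching. It is not
empty: given a matching, we can place each $b_{j_r}$ immediately after $a_{i_r}$. Outside
$\mathcal M$ we have $\cy^\bullet=\cy$. By Theorem~\ref{main} it suffices to show that neither
$\des$ nor $\maj$ has the same distribution on $(\cy S)_{S\in\mathcal M}$ and on
$(\cy^\bullet S)_{S\in\mathcal M}$.

Let $S\in\mathcal M$. Derive $S'\in\mathcal M$ from $S$ by giving the value $1$ to all the cells
of the marked matchings. Divide $[n]$ into blocks, namely the pairs of adjacent positions
occupied by those cells, and singletons. The words $S$, $S^\bullet$, $S'$ differ only inside
the blocks, and $\pi$ sends the items of a block onto the items of a block. Hence
$\cy^\bullet S$ and $\cy S'$ send each block onto the same block, and they have the same
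descents between blocks. By \eqref{eq:desc}, $\cy S'$ has no descent inside a block. On the
other hand $\cy^\bullet S$ has at least one, because $\sum_{c\in M}(S(c)+S^\bullet(\pi c))$ is
odd for a marked matching $M$. Therefore
\[
\DES\cy S'\subsetneq\DES\cy^\bullet S .
\]
So the least value of $\des$, and that of $\maj$, is smaller on the first family than on the
second.

(c) Given $\sigma\in\Cy(\alpha,\beta)$, let $S$ be the lexicographically last interleaving with
$\cy S=\sigma$, where $a<b$. Suppose that $S$ had a marked matching. Exchanging the two items
of each of its cells is a permutation of the items that commutes with $\pi$. It would
produce a later interleaving with the same image under $\cy$. Hence $S^\bullet=S$, and
$\sigma\mapsto\sh\Psi(S)$ is an injection that preserves the descent set, by \eqref{eq:psi}.
\end{proof}

Consider the permutations made of $m$ cycles, all of pattern $\gamma$. The plethystic formula
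of \cite[\S3.2]{AEGR26} implies that the distribution of $\DES$ on this set depends only on
$m$, the length of $\gamma$, and $\DES\gamma$. For $m=2$ our construction explains this fact.

\begin{proposition}\label{two}
Let $\gamma,\gamma'$ be cyclic permutations of $[p]$ with the same descent set. There is an
explicit bijection of $\Cy(\gamma,\gamma)$ onto $\Cy(\gamma',\gamma')$ that preserves the
descent set.
\end{proposition}

\begin{proof}
Take $\alpha=\beta=\gamma$. The only matching is the diagonal $M=\{(i,i):i\in[p]\}$. Let $\bar S$
be derived from $S$ by exchanging $a_i$ and $b_i$ for all $i$. Then $\cy S'=\cy S$ if and only
if $S'\in\{S,\bar S\}$. Put $\Theta(S):=B_S^{-1}(S)$, so that $\DES\sh\Theta(S)=\DES\cy S$.

If $M$ is not marked in $S$, then $\Theta(S)=\Psi(S)$. If it is marked, then $\bar S$ results
from toggling all the cells of $M$, and $M$ is not marked in $\bar S$. Lemma~\ref{basic}(a) then
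gives $\Theta(S)=\Theta(\bar S)=\Psi(\bar S)$. It follows that $\Theta(S')=\Theta(S)$ implies
$S'\in\{S,\bar S\}$. By Lemma~\ref{marked}, the image of $\Theta$ is
\[
E:=\Bigl\{L\in\I:\ M\not\subset K(L)\ \text{ or }\ \sum_{c\in M}L(c)\text{ is even}\Bigr\}.
\]

The identity $B_{\bar T}\,\overline{L^*}=\overline{B_TL}$ holds for $T=T_1$. By
Lemma~\ref{basic}(a) it persists when $T$ is toggled, so it holds for all $T$. Taking $T=S$ and
$L=\Theta(S)$, we find $\Theta(\bar S)=\overline{L^*}$. Hence
$\cy S\mapsto\{\Theta(S),\Theta(\bar S)\}$ is a bijection of $\Cy(\gamma,\gamma)$ onto the family of
sets $\{L,\overline{L^*}\}$ with $L\in E$.

In $B_{T_1}$ every toggle occurs once, and the order of the toggles at two neighbours is
decided by whether $\gamma(i)<\gamma(i+1)$ for the relevant $i$. So $L^*$, $K(L)$ and $E$ are the
same for $\gamma$ and $\gamma'$, and so is $\DES\sh L$. Compose the bijection for $\gamma$ with the
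inverse of the one for $\gamma'$.
\end{proof}

For $m\ge3$ we have not found a direct bijection of this kind, and we leave that question
open.

\section{Repeated letters and fixed points}

\begin{proof}[Proof of Theorem~\ref{words}]
Let $\tilde\alpha\in\Sym_p$ be the standardization of the word $\alpha$, in which equal letters are
numbered from left to right. Then $\DES\tilde\alpha=\DES\alpha$, and $\alpha=u\circ\tilde\alpha$ with $u$
weakly increasing. Write $\beta=v\circ\tilde\beta$ in the same way. Let $\tilde\pi$ and $\tilde B$ refer
to the pair $(\tilde\alpha,\tilde\beta)$.

For $T\in\I$ define the interleaving $\tilde T$ by $\tilde T(i,j):=T(u(i),v(j))$. Then
$\tilde T(\tilde\pi c)=T(\pi c)$, and $T_0$, $T_1$ are left unchanged. By \eqref{eq:desc}, the word
$\langle S,T\rangle$ formed with $(\alpha,\beta)$ has the same descent set as the word
$\langle S,\tilde T\rangle$ formed with $(\tilde\alpha,\tilde\beta)$. So parts (b) and (c) of
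Lemma~\ref{basic} remain true if we put $B_T:=\tilde B_{\tilde T}$.

Define $\Psi(S):=B_S^{-1}(S)$ and let $L:=\Psi(S)$. Then $\DES\sh L=\DES\cy S$, and
\begin{equation}\label{eq:last}
S(c)\equiv L(c)+\chi_K(c)\,S(\pi c)\qquad(\text{all }c).
\end{equation}
Every cell reaches a periodic orbit under iteration of $\pi$. By hypothesis and the proof of
Lemma~\ref{anti}, each periodic orbit contains two comparable cells. Lemma~\ref{case2} holds
for such an orbit, with $T=S$. Indeed, its proof uses Lemma~\ref{block} only for two distinct
cells $c,d$ of that orbit, and these satisfy $\pi c\ne\pi d$.

Thus cases (1) and (2) of Section~3 give the value of $S$ at one cell of each periodic orbit,
and \eqref{eq:last} gives all the other values. This procedure, which we call $\Phi$, recovers
$S$ from $L$. So $\Psi$ is a bijection with inverse $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sym}]
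The permutations with given $\Out\sigma=\alpha$ and $\In\sigma=\beta$ form the set $\Cy(\alpha,\beta)$,
and $\alpha$, $\beta$ have no pattern in common. So the bijectivity of $\Phi_\cP$ and identity
\eqref{eq:sym} follow from Theorem~\ref{sharp}(a).

Now let $\alpha$ be a derangement and $\beta$ an identity. Write an interleaving as a word by
replacing $a_i$ by $\alpha(i)$ and each $b_j$ by $0$. As in \cite{FoHa08}, call the letter $\alpha(i)$
\emph{subexcedent} if $\alpha(i)<i$. We may compute $\Psi(S)=B_S^{-1}(S)$ column by column, for
$l=1,2,\dots,q$. Let $r$ be the number of positive letters to the left of the $l$-th zero in
$S$. The earlier columns do not change this number. The toggles of column $l$ examine the
letters $r,r-1,\dots,1$ in turn, and exchange the $l$-th zero with each one that is adjacent
to it at that moment.

Before the zero has moved, a positive letter next to it is $\alpha(r)$ or $\alpha(r+1)$. Such a
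letter is at most $r$ if and only if it is subexcedent. So the zero stays in place if neither
adjacent letter is subexcedent. Otherwise it first crosses the largest adjacent subexcedent
letter. It then continues in the same direction for as long as the next letter is positive
and smaller than the one just crossed. These are the cases $(1')$, $(2')$, $(3')$ that define the
map $\psi_l$ in \cite[\S2]{FoHa08}. Hence $\Psi=\psi_q\cdots\psi_2\psi_1$, which is the inverse of the
transformation of Foata and Han.
\end{proof}

\end{document}
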